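\documentclass[12pt]{iopart}
\usepackage{slashed}
\begin{document}
\title{CP violating asymmetries of first order in the flavour changing couplings in single top quark production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP asymmetry between the flavour changing neutral current (FCNC) reactions $e^+e^-\to t\bar q$ and $e^+e^-\to\bar tq$ ($q=c,u$) is shown to begin at first order in the FCNC couplings when the $b$ jet is tagged. It arises from interference with the standard model continuum $e^+e^-\to Wbq$, with the top width as the absorptive phase. One complex coupling suffices, and the asymmetry measures its phase relative to $V_{tb}V_{qb}^*$. The Dalitz distribution is derived in closed form for all dimension six production vertices that can interfere. For top--charm couplings near the direct LHC limits, the asymmetry at 240 GeV is 2--7\% of the signal rate. For the photon coupling it reaches 25\% in a selected region, with the continuum included in the denominator. The values $10^{-2}$--$10^{-3}$ reported earlier at second order are shown to violate a bound that follows from hermiticity.
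\end{abstract}

\section{Introduction}

Single top production lets an $e^+e^-$ collider probe the flavour structure of the top quark even below the pair threshold. In the standard model (SM) the GIM mechanism reduces the cross section for $e^+e^-\to t\bar c$ to about $10^{-9}$ fb \cite{HWZ}. The process has therefore been studied extensively as a test of effective FCNC interactions \cite{eff,SZ,BW}.

Alan, Senol and Tasci \cite{AST} asked whether the $t\bar q$ and $\bar tq$ rates can differ. They reported asymmetries of $10^{-2}$--$10^{-3}$ from terms quadratic in the couplings. Later analyses also treat the signal as quadratic. Shi and Zhang \cite{SZ} consider the full dimension six basis and conclude that a common phase of the couplings is unobservable, for lack of an interfering SM amplitude. Bar-Shalom and Wudka \cite{BW} note that a CKM suppressed interference exists, and neglect it in their charge summed rates.

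It is known that the width of an unstable particle can supply the absorptive phase of a CP asymmetry \cite{width}; see \cite{review} for a review, which also covers partially integrated asymmetries. Interference of new physics with a $V_{cb}$ suppressed tree amplitude was studied for $t\to b\bar bc$ in \cite{Kiers}. Asymmetries in radiative FCNC top decays, with an absorptive phase from loops, were studied in \cite{KN}. To our knowledge the width mechanism has not been worked out for FCNC production in $e^+e^-$ collisions.

We neglect all fermion masses except $m_t$. Operators with a right handed $q$, or with a scalar or tensor electron bilinear, then do not interfere with the SM. The remaining dimension six production vertices \cite{SZ} are
\begin{eqnarray}
{\cal L}&=&e\kappa_\gamma\,\bar t\,\frac{i\sigma^{\mu\nu}Q_\nu}{m_t}P_Lq\,A_\mu
+\frac{g_Z}{2}\,\bar t\Big[v_Z\gamma^\mu+\kappa_Z\frac{i\sigma^{\mu\nu}Q_\nu}{m_t}\Big]P_Lq\,Z_\mu\nonumber\\
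&&+\sum_{h=L,R}C_h(\bar e\gamma_\mu P_he)(\bar t\gamma^\mu P_Lq)+{\rm h.c.},\label{lag}
\end{eqnarray}
where $Q$ is the incoming boson momentum, $g_Z=g/\cos\theta_W$, and all five couplings are complex. In our convention the SM vertices are $iee_f\gamma^\mu$, $ig_Zg_f^h\gamma^\mu P_h$ and $igV_{ij}\gamma^\mu P_L/\sqrt2$, with $g_f^h=T^3_f\delta_{hL}-e_f\sin^2\theta_W$.

Here we compute the asymmetry between the states that are detected, $W^+b\bar q$ and $W^-\bar bq$. The SM produces them at tree level with an amplitude proportional to $V_{qb}$. The rate difference is consequently of order $1/\Lambda^2$, where $\Lambda$ is the scale of new physics, while the signal rate is of order $1/\Lambda^4$. The main results are equations \eref{diff} and \eref{main}.

\section{Derivation of the first order asymmetry}

\subsection{The amplitude}

For $e^-(p_1)e^+(p_2)\to W^+(k)\,b(p_b)\,\bar q(p_q)$ we define
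\begin{eqnarray*}
\fl Q=p_1+p_2,\qquad p=k+p_b,\qquad n=k+p_q,\qquad p_\nu=k-p_2,\\
\fl s=Q^2,\quad x=p^2,\quad y=(p_b+p_q)^2,\quad z=n^2,\quad \hat t=p_\nu^2,\quad w=M_W^2,
\end{eqnarray*}
and $\bar x=s-x$, $\bar z=s-z$. Then $x+y+z=s+w$, and the Dalitz region is
\[
w<x<s,\qquad 0<y<Y\equiv\bar x(x-w)/x .
\]
The denominators are $D_t=x-m_t^2+im_t\Gamma_t$ and $D_W=y-w+iM_W\Gamma_W$. The $Z$ is far off shell, and its width is dropped until section \ref{second}.

Let $\ell^\mu=\bar v(p_2)\gamma^\mu P_hu(p_1)$ and $J^\mu=\bar u_b\gamma^\mu P_Lv_q$. Every diagram is a combination of the four structures
\begin{eqnarray}
\fl T_1^\mu=\bar u_b\gamma^\mu\slashed p\,\slashed\ell P_Lv_q,\qquad
T_2^\mu=\bar u_b\gamma^\mu\slashed Q\,\slashed\ell P_Lv_q,\nonumber\\
\fl T_3^\mu=\bar u_b\,\slashed\ell\,\slashed n\gamma^\mu P_Lv_q,\qquad
T_4^\mu=\bar v(p_2)\gamma^\mu\slashed p_\nu\slashed JP_hu(p_1)/\hat t .
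\end{eqnarray}
The vector FCNC vertices select $\slashed p$ in the top propagator and give $T_1$. The dipole vertices select $m_t$ and give $T_2$, because $i\sigma^{\mu\nu}\ell_\mu Q_\nu=\slashed Q\slashed\ell$.

There are seven SM diagrams. Emission of the $W^+$ from $\gamma^*,Z^*\to q\bar q$ gives $T_1$, emission from $\gamma^*,Z^*\to b\bar b$ gives $T_3$, and neutrino exchange gives $T_4$. The two diagrams with a three boson vertex contain
\[
\fl 2\left[(\ell\cdot J)(\epsilon^*\!\cdot Q)+(\epsilon^*\!\cdot J)(k\cdot\ell)-(\epsilon^*\!\cdot\ell)(k\cdot J)\right]=\epsilon^*\!\cdot(T_1+T_3),
\]
where $\epsilon$ is the $W^+$ polarization. This identity follows from the Dirac equation and from
$\slashed a\slashed b\slashed c+\slashed c\slashed b\slashed a=2[(a\cdot b)\slashed c-(a\cdot c)\slashed b+(b\cdot c)\slashed a]$.

The full amplitude is therefore
\begin{equation}
\fl {\cal M}_h=-\frac{g}{\sqrt2}\sum_{i=1}^4\alpha_i^h\,\epsilon^*\!\cdot T_i,\qquad
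\alpha_i^h=V_{tb}^*\frac{f_i^h}{D_t}+V_{qb}^*\,b_i^h .\label{amp}
\end{equation}
With $\Pi_h=g_Z^2g_e^h/(s-M_Z^2)$ and $N_f^h=-e^2e_f/s+g_f^L\Pi_h$, the nonzero coefficients are
\begin{eqnarray}
\fl f_1^h=\frac12\Pi_hv_Z+C_h,\qquad f_2^h=\frac12\Pi_h\kappa_Z-\frac{e^2}{s}\kappa_\gamma,\\
\fl b_1^h=\frac{N_u^h}{x}+\frac{N_u^h-N_d^h}{D_W},\qquad
b_3^h=-\frac{N_d^h}{z}+\frac{N_u^h-N_d^h}{D_W},\qquad
b_4^h=\frac{g^2\delta_{hL}}{2D_W}.\label{bs}
\end{eqnarray}

\subsection{The Dalitz distribution}

The sum over $W$ polarizations requires
\[
S_{ij}={\rm Re}\left[-T_i^*\!\cdot T_j+(k\cdot T_i)^*(k\cdot T_j)/w\right].
\]
The imaginary part of the bracket is proportional to $\varepsilon_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu p_b^\rho p_q^\sigma$. It vanishes on integration over the azimuth of the quarks around the $W$ direction.

We first take $h=L$. Write $\{ab\cdots\}=\frac12{\rm Tr}(\slashed a\slashed b\cdots)$ and
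\begin{eqnarray*}
\xi=2p_1\cdot p_q,\qquad \eta=2p_2\cdot p_b=\xi+\hat t+x-w,\\
\tau=\{p_2p_1p_qp_b\}=\frac12(sw-xz+\bar x\eta+\bar z\xi).
\end{eqnarray*}
For $i,j\in\{1,2\}$, with $R_1=p$ and $R_2=Q$, the Fierz identity gives
\begin{eqnarray*}
\fl -{\rm Re}\,T_i^*\!\cdot T_j=8\xi\{p_2R_ip_bR_j\},\qquad
-{\rm Re}\,T_i^*\!\cdot T_3=-8\{p_2R_inp_1p_qp_b\},\\
\fl -T_i^*\!\cdot T_4=-8\xi(2p_2\cdot R_i)(2p_b\cdot p_\nu)/\hat t,\qquad
-T_3^*\!\cdot T_3=8\eta\{p_1np_qn\},\\
\fl -{\rm Re}\,T_3^*\!\cdot T_4=-8\{p_2p_bp_\nu np_1p_q\}/\hat t,\qquad
-T_4^*\!\cdot T_4=8\xi\{p_2p_\nu p_bp_\nu\}/\hat t^{\,2}.
\end{eqnarray*}
Momentum conservation gives $2p_2\cdot p=x+\xi$, $2p_1\cdot n=z+\eta$, $2p_b\cdot p_\nu=-\hat t-\xi$ and
\begin{eqnarray*}
\{p_2Qnp_1p_qp_b\}=(z+\eta)\tau,\\
\{p_2pnp_1p_qp_b\}=(w+\xi+\eta)\tau-y\xi\eta,\\
\{p_2p_bp_\nu np_1p_q\}=(s+\hat t+\xi)\xi\eta-(w+\xi+\eta)\tau .
\end{eqnarray*}
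For the longitudinal terms the Dirac equation gives $k\cdot(T_1,T_3,T_4)=(x,z,1)\,\ell\cdot J$. Moreover $|\ell\cdot J|^2=4\xi\eta$ and
\[
\fl {\rm Re}\,(k\cdot T_2)(\ell\cdot J)^*=4\xi(s\eta-\tau),\qquad |k\cdot T_2|^2=4s\xi(s\eta+y\xi-2\tau).
\]
Adding the two parts, we obtain the symmetric matrix
\begin{eqnarray}
S_{11}=8\xi[(x+\xi)(x-w)-x\eta]+4x^2\xi\eta/w,\nonumber\\
S_{12}=4\xi[s(x-w)+(x+\xi)\bar z-(s+x)\eta]+4x\xi(s\eta-\tau)/w,\nonumber\\
S_{13}=8[y\xi\eta-(w+\xi+\eta)\tau]+4xz\xi\eta/w,\nonumber\\
S_{14}=8\xi(x+\xi)(1+\xi/\hat t)+4x\xi\eta/w,\nonumber\\
S_{22}=8s\xi(\bar z-\eta)+4s\xi(s\eta+y\xi-2\tau)/w,\nonumber\\
S_{23}=-8(z+\eta)\tau+4z\xi(s\eta-\tau)/w,\label{S}\\
S_{24}=8s\xi(1+\xi/\hat t)+4\xi(s\eta-\tau)/w,\nonumber\\
S_{33}=8\eta[(z+\eta)(z-w)-z\xi]+4z^2\xi\eta/w,\nonumber\\
S_{34}=8[(w+\xi+\eta)\tau-(s+\hat t+\xi)\xi\eta]/\hat t+4z\xi\eta/w,\nonumber\\
S_{44}=-8\xi(x\hat t+w\xi)/\hat t^{\,2}+4\xi\eta/w.\nonumber
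\end{eqnarray}

Next we average over the orientation of the event in the CM frame. Let $\theta$ be the angle between the $W^+$ and the positron, and $\chi$ the angle between $\vec p_q$ and $-\vec k$. With $\lambda=(s-w-y)^2-4wy$,
\[
\fl -\hat t=\frac{\sqrt\lambda}{2}(\zeta-\cos\theta),\qquad
\zeta=\frac{s-w-y}{\sqrt\lambda},\qquad
\cos\chi=\frac{s+y-w-2sy/\bar x}{\sqrt\lambda}.
\]
Define $\gamma_{ml}$ by the Legendre expansion $(1-c)^m=\sum_l\gamma_{ml}{\sf P}_l(c)$. For $m=0,\dots,3$ the coefficients are $(1)$, $(1,-1)$, $(\frac43,-2,\frac23)$ and $(2,-\frac{18}5,2,-\frac25)$. By the addition theorem, the azimuthal average at fixed $\theta$ is the replacement
\begin{equation}
\xi^m\to(\bar x/2)^m\sum_l\gamma_{ml}{\sf P}_l(\cos\chi){\sf P}_l(\cos\theta).\label{az}
\end{equation}
For $h=R$ only $T_1$, $T_2$ and $T_3$ occur, and the same expressions hold with $\theta\to\pi-\theta$.

Averaging also over $\cos\theta$ gives
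\begin{equation}
I_m\equiv\Big\langle\frac{\xi^m}{-\hat t}\Big\rangle
=\frac{2}{\sqrt\lambda}\Big(\frac{\bar x}{2}\Big)^m\sum_l\gamma_{ml}{\sf P}_l(\cos\chi){\sf Q}_l(\zeta).
\end{equation}
Here ${\sf Q}_l$ are the Legendre functions of the second kind, which contain only the logarithm ${\sf Q}_0=\frac12\ln[(\zeta+1)/(\zeta-1)]$. Similarly $I_2'\equiv\langle\xi^2/\hat t^{\,2}\rangle=-(2/\sqrt\lambda)\,\partial I_2/\partial\zeta$ at fixed $\lambda$ and $\chi$. With $H=\bar x\bar z+sy$, the polynomial averages are
\begin{eqnarray*}
\langle\xi^m\rangle=\frac{\bar x^m}{m+1},\qquad
\langle\eta^m\rangle=\frac{\bar z^m}{m+1},\qquad
\langle\xi\eta\rangle=\frac H6,\\
\langle\tau\rangle=\frac{sy}2,\qquad
\langle\xi\tau\rangle=\frac{sy\bar x}3,\qquad
\langle\eta\tau\rangle=\frac{sy\bar z}3 .
\end{eqnarray*}
To average $S_{34}$, we write its square bracket as
\begin{eqnarray*}
\frac12x^2y+\Big[\frac12x(3y-s-w)+sw\Big]\xi+(y-x)\xi^2-\xi^3\\
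\qquad+\,\hat t\,\Big[\tau+\bar x\Big(\xi+\frac x2\Big)-\xi(s+\xi+\eta)\Big].
\end{eqnarray*}
The averages $G_{ij}=\langle S_{ij}\rangle$ are then
\begin{eqnarray}
\fl G_{11}=\frac43xY(2s+x)+\frac23xH\Big(\frac xw-2\Big),\nonumber\\
\fl G_{12}=\frac43sx(2Y-y)+\frac{2sx^2(Y+y)}{3w},\nonumber\\
\fl G_{13}=\frac43y[H-s(2s+2y+w)]+\frac{2xzH}{3w},\nonumber\\
\fl G_{14}=\frac43\bar x(2s+x)-8(xI_2+I_3)+\frac{2xH}{3w},\nonumber\\
\fl G_{22}=\frac43s[2xY+(s-2x)y]+\frac{2sx[sY-(s-2x)y]}{3w},\nonumber\\
\fl G_{23}=-\frac43sy(2s+z)+\frac{2sxz(Y+y)}{3w},\label{G}\\
\fl G_{24}=4s\bar x-8sI_2+\frac{2sx(Y+y)}{3w},\nonumber\\
\fl G_{33}=\frac43\bar z(z-w)(2s+z)+\frac23zH\Big(\frac zw-2\Big),\nonumber\\
\fl G_{34}=4sy-\frac83\bar x^2+\frac23H\Big(\frac zw-2\Big)-4x^2yI_0\nonumber\\
-\,4[x(3y-s-w)+2sw]I_1+8(x-y)I_2+8I_3,\nonumber\\
\fl G_{44}=8xI_1-8wI_2'+\frac{2H}{3w}.\nonumber
\end{eqnarray}
The phase space is $dx\,dy/(128\pi^3s)$. For unpolarized beams and three colours,
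\begin{equation}
\frac{d\sigma}{dx\,dy}=\frac{3g^2}{2048\pi^3s^2}\sum_h\sum_{i,j}\alpha_i^{h*}G_{ij}\alpha_j^h .\label{dalitz}
\end{equation}
This contains the signal, the SM continuum and their interference.

Three limits check the result. First, at $y=0$ the current $J$ is parallel to $p_b+p_q$, so the Ward identity requires $G_{i1}+G_{i3}=(s-w)G_{i4}$. There $I_m=\bar x^m/[m(s-w)]$ for $m\ge1$ and $I_2'=\bar x^2/(s-w)^2$, and all four relations hold. Second, the coefficient of $|D_W|^{-2}$ at $y=w$, integrated over $x$, reproduces the three terms of the Born cross section for $e^+e^-\to W^+W^-$ \cite{BM}. Third,
\[
\fl \int_0^Ydy\,(G_{11},G_{12},G_{22})=\frac{xY^2(x+2w)}{3w}\Big(2s+x,\;3s,\;\frac{s(s+2x)}{x}\Big).
\]
Using $m_t\Gamma_t=g^2(m_t^2-w)^2(m_t^2+2w)/(64\pi m_t^2w)$ and $|V_{tb}|\simeq1$, we get the narrow width signal
\begin{equation}
\fl \sigma_0=\frac{(s-m_t^2)^2}{32\pi s^2}\sum_h\Big[(2s+m_t^2)|f_1^h|^2+6s\,{\rm Re}(f_1^hf_2^{h*})+\frac{s(s+2m_t^2)}{m_t^2}|f_2^h|^2\Big].\label{s0}
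\end{equation}
For a contact interaction, $2\sigma_0$ agrees with the charge summed cross section in \cite{BW}.

\subsection{The rate difference}

The cross section $\bar\sigma$ for $W^-\bar bq$ follows by conjugating $f_i^h$ and the CKM elements, with $D_t$ and $D_W$ unchanged. The angle $\theta$ becomes the angle between the $W^-$ and the electron. Since $G$ is real and symmetric, the squared signal and the squared continuum cancel in $\Delta\sigma=\sigma-\bar\sigma$. For $i=1,2$ define
\begin{equation}
\fl \omega_i^h=V_{tb}^*V_{qb}f_i^h,\qquad
K_i^h=\sum_jG_{ij}b_j^h=E_i^h+\frac{F_i^h}{D_W},
\end{equation}
where by \eref{bs}
\begin{equation}
\fl E_i^h=\frac{N_u^hG_{i1}}{x}-\frac{N_d^hG_{i3}}{z},\qquad
F_i^h=(N_u^h-N_d^h)(G_{i1}+G_{i3})+\frac{g^2}2\delta_{hL}G_{i4}.
\end{equation}
The $\omega_i^h$ are invariant under rephasing of the quark fields. The interference term in the sum \eref{dalitz} is $2\sum{\rm Re}(\omega_i^hK_i^{h*}/D_t)$. Subtracting the same expression with $\omega\to\omega^*$ gives
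\begin{equation}
\fl \frac{d\Delta\sigma}{dx\,dy}=\frac{3g^2}{512\pi^3s^2}\sum_{h,i}{\rm Im}\,\omega_i^h\;
\frac{m_t\Gamma_t\,{\rm Re}K_i^h+(x-m_t^2)\,{\rm Im}K_i^h}{|D_t|^2}.\label{diff}
\end{equation}

Single top events are selected by a window $|x-m_t^2|<\delta$ with $m_t\Gamma_t\ll\delta\ll m_t^2$. The first term of \eref{diff} has the line shape of the signal, and $\int dx\,m_t\Gamma_t/|D_t|^2\to\pi$. The $W$ band $y=w$ crosses the top band when $s>m_t^4/(m_t^2-w)$, that is for $\sqrt s>195$ GeV. We stay away from this threshold. For a narrow $W$, ${\rm Re}(1/D_W)$ becomes a principal value and $\int dy\,{\rm Im}K_i^h\to-\pi F_i^h(x,w)$. The latter is smooth in $x$ and multiplies an odd function of $x-m_t^2$, so the second term is $O(\delta)$. To leading order in the widths and in the window, therefore,
\begin{equation}
\fl \Delta\sigma=\frac{3g^2}{512\pi^2s^2}\sum_{h,i}{\rm Im}(V_{tb}^*V_{qb}f_i^h)\,{\cal K}_i^h,\qquad
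{\cal K}_i^h={\rm P}\!\!\int_0^Y\!dy\Big[E_i^h+\frac{F_i^h}{y-w}\Big]_{x=m_t^2}.\label{main}
\end{equation}

The $SU(2)$ partners of the vertices \eref{lag}, and other dimension six operators, add diagrams without a top pole. Their first order contribution to $d\Delta\sigma/dx$ is bounded near $x=m_t^2$, so it too is $O(\delta)$. Hence \eref{main} is the complete leading rate difference on the top pole at order $1/\Lambda^2$.

\subsection{Rescattering and CPT}

The top width is dominated by $Wb$, which is also the observed channel. Rescattering of a channel into itself cannot generate a rate asymmetry \cite{CPT}. We must therefore examine the process in which the continuum rescatters into a top quark, since on the pole it is of the same order as the terms retained.

Let $B_t$ be the projection of $\sum_ib_i^hT_i$ on the $W$--quark partial wave that couples to the top. For the final state $W^+d_j\bar q$, the absorptive part of this rescattering adds to $\sum_i\alpha_i^hT_i$ the term
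\[
-\frac{im_t\Gamma_t}{D_t}\,V_{tj}^*\Big(\sum_{k=d,s,b}V_{tk}V_{qk}^*\Big)B_t .
\]
The term $k=b$ alone would cancel the interference on the pole. The sum over $k$, however, vanishes by CKM unitarity, as does the dispersive part of the loop. What remains is the GIM suppressed amplitude of \cite{HWZ}, so \eref{main} is unchanged. Equivalently, the asymmetry is generated by the inelastic transitions $Ws,Wd\to t\to Wb$.

Equation \eref{diff} holds for each down type flavour with $V_{tb}^*V_{qb}\to V_{tj}^*V_{qj}$. It follows that
\begin{equation}
\Delta\sigma(Wb\bar q)+\Delta\sigma(Ws\bar q)+\Delta\sigma(Wd\bar q)=0,\label{sum}
\end{equation}
as CPT requires for channels connected by this rescattering. This explains why the effect is absent when the top is treated as a stable particle. Tagging the $b$ jet selects one term of \eref{sum}.

\subsection{The second order term}\label{second}

For comparison with \cite{AST}, we now omit the continuum and the contact terms and restore $\Gamma_Z$. The quadratic form in \eref{s0} is real and positive, with determinant $2s(s-m_t^2)^2/m_t^2$. A right handed $q$ adds a second copy of it. Thus $\sigma_0=\sum_h\|f^h\|^2$ in a norm that is invariant under complex conjugation. Separating photon and $Z$ exchange, we write
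\[
f^h=\frac{u}{\sqrt2}+\frac{g_e^h\,{\rm e}^{-i\vartheta}\,u'}{\sqrt{(g_e^L)^2+(g_e^R)^2}},\qquad
\tan\vartheta=\frac{M_Z\Gamma_Z}{s-M_Z^2},
\]
where $u$ and $u'$ do not depend on $h$. Then
\[
\fl \sigma_0=\|u\|^2+\|u'\|^2+2\rho\,{\rm Re}[{\rm e}^{-i\vartheta}(u,u')],\qquad
\rho=\frac{g_e^L+g_e^R}{\sqrt{2(g_e^L)^2+2(g_e^R)^2}}\simeq-0.11 .
\]
For a hermitian Lagrangian, $\bar\sigma_0$ follows by conjugating the scalar product $(u,u')$. The Schwarz inequality gives $|\sigma_0-\bar\sigma_0|\le4|\rho|\sin\vartheta\,\|u\|\|u'\|$ and $\sigma_0+\bar\sigma_0\ge4(1-|\rho|)\|u\|\|u'\|$. For arbitrary complex photon and $Z$ couplings, the tree level rates therefore obey
\begin{equation}
\left|\frac{\sigma_0-\bar\sigma_0}{\sigma_0+\bar\sigma_0}\right|\le\frac{|\rho|\sin\vartheta}{1-|\rho|}.\label{bound}
\end{equation}
At 200, 500 and 1000 GeV the bound is $9\times10^{-4}$, $1.2\times10^{-4}$ and $3\times10^{-5}$. All the values tabulated in \cite{AST} exceed it. The rate difference given there survives at $\Gamma_Z=0$, so it cannot follow from a hermitian Lagrangian.

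\section{Numerical results}

We take $M_W=80.4$ GeV, $m_t^2=4.6w$, $\sin^2\theta_W=1-w/M_Z^2=2/9$, $g^2=0.426$ and $|V_{tb}V_{cb}|=0.041$. These give $\Gamma_t=1.48$ GeV. The CM energies 240 and 500 GeV are represented by $s=8.9w$ and $38.7w$. We quote results for $q=c$. For $q=u$ the rate difference is smaller by $|V_{ub}/V_{cb}|\simeq0.09$.

Subtracting the pole in \eref{main} gives $F_i^h(w)\ln(Y/w-1)$ plus a regular integral. We evaluated the latter by hand, using parabolic interpolation with step $w/2$ at 240 GeV and the four point Gauss rule at 500 GeV. The integrals are intended to about two significant figures. In units of $g^2w^2$ the results are:

\begin{center}
\begin{tabular}{ll|rrrr}
&$(i,h)$&$(1,L)$&$(2,L)$&$(1,R)$&$(2,R)$\\\hline
240 GeV&$F_i^h(y=w)$&4.55&6.84&3.63&4.68\\
&${\cal K}_i^h$&$-15.5$&$-22.3$&$0.1$&$-1.1$\\\hline
500 GeV&$F_i^h(y=w)$&8.0&53.3&6.2&26.4\\
&${\cal K}_i^h$&$-935$&$-1520$&$-128$&$-131$
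\end{tabular}
\end{center}

For a single coupling $c$, let $\phi=\arg(V_{tb}^*V_{cb}\,c)$, $\sigma_0=\Sigma|c|^2$ and $\Delta\sigma=\Sigma'|c|\sin\phi$. The asymmetry normalized to the signal, with an excess of tops counted as positive, is
\begin{equation}
A_{CP}=\frac{\Delta\sigma}{2\sigma_0}=\frac{\Sigma'}{2\Sigma}\,\frac{\sin\phi}{|c|}.\label{acp}
\end{equation}
It increases as the coupling decreases.

The tree level branching ratios are $BR(t\to c\gamma)=0.44|\kappa_\gamma|^2$ and $BR(t\to cZ)=0.46|v_Z|^2$ or $0.19|\kappa_Z|^2$. We choose benchmarks corresponding to the direct limits $BR(t\to c\gamma)<1.5\times10^{-5}$ \cite{CMS} and $BR(t\to cZ)<1.3\times10^{-4}$ \cite{ATLAS}. For the contact term we take $|C_L|=(10~{\rm TeV})^{-2}$, about the FCC-ee reach found in \cite{BW}. Low energy constraints on individual operators can be considerably stronger \cite{KN,Fox}, and \eref{acp} gives the rescaling. With $\Sigma$ and $\Sigma'$ in fb, $C_L$ in TeV$^{-2}$ and $\sin\phi=1$, we find:

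\begin{center}
\begin{tabular}{ll|rrr|rrr}
&&\multicolumn{3}{c|}{$\sqrt s=240$ GeV}&\multicolumn{3}{c}{$\sqrt s=500$ GeV}\\
$c$&$|c|$&$\Sigma$&$\Sigma'$&$A_{CP}$&$\Sigma$&$\Sigma'$&$A_{CP}$\\\hline
$\kappa_\gamma$&0.0058&1110&0.84&6.5\%&2240&0.72&2.8\%\\
$v_Z$&0.017&513&0.52&3.0\%&259&0.30&3.4\%\\
$\kappa_Z$&0.026&802&0.72&1.7\%&1270&0.51&0.8\%\\
$C_L$&0.01&131&$-0.34$&$-13$\%&1590&$-1.07$&$-3.4$\%
\end{tabular}
\end{center}

A measured counting asymmetry also has the continuum in its denominator. Two features of the distribution help here. The continuum is concentrated at small $\theta$, and the rate difference changes sign across the $W$ band. At 240 GeV we therefore select
\[
\cos\theta<0,\qquad 0.1<|y/w-1|<0.5,\qquad \delta=4m_t\Gamma_t .
\]
This is a window of about $\pm3$ GeV around $m_t$, with a veto of about $\pm4$ GeV around $M_W$. Each event is weighted by the charge of the $W$ times ${\rm sgn}(w-y)$.

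We consider $\kappa_\gamma$ with $\phi=\pi/2$, for which the CP even interference vanishes, and evaluate the smooth factors at $x=m_t^2$. The continuum can be written as
\[
\sum_{h,i,j}b_i^{h*}G_{ij}b_j^h=\frac{B_2}{|D_W|^2}+B_1\,{\rm Re}\frac1{D_W}+B_0 .
\]
The $G_{ij}$ are now the means of \eref{S} over $\cos\theta<0$, obtained from \eref{az}, and the cross sections acquire a factor $\frac12$. In units $g=w=1$, and summed over $h$, we find:

\begin{center}
\begin{tabular}{l|rrrrrr}
$y$&$F_2$&$E_2$&$G_{22}$&$B_2$&$B_1$&$B_0$\\\hline
0.5&13.10&$-9.43$&2374&0.215&$-0.14$&0.08\\
1.0&18.33&$-8.77$&2379&0.556&$-0.27$&0.08\\
1.5&22.57&$-7.95$&2384&1.113&$-0.41$&0.08
\end{tabular}
\end{center}

We interpolate these quadratically and take $\Gamma_W/M_W=0.026$. The $y$ integrals are then $-57.7$ for the weighted ${\rm Re}K_2$, $1903$ for $G_{22}$ and $8.84$ for the continuum. The window gives $\int dx\,m_t\Gamma_t/|D_t|^2=2\arctan4$. The weighted rate difference divided by the total rate is
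\begin{equation}
A_{\rm count}=\frac{0.87\,|\kappa_\gamma|~{\rm fb}}{(222\,|\kappa_\gamma|^2+0.013)~{\rm fb}}.
\end{equation}
This is 25\% at the benchmark. It is still 12\% and 4\% for branching ratios 10 and 100 times smaller.

With 10 ab$^{-1}$ the benchmark yields about 200 events and a weighted excess of 50, or 3.5 standard deviations. This is an ideal parton level figure that uses all $W$ decays. Charge identification, mass resolution, initial state radiation and mistagged $W$ pairs will reduce it. With leptonic $W$ decays alone it falls to about 2 standard deviations. Whether the effect can be observed must be settled by a detector level study.

\section{Conclusions}

The rate difference between $b$ tagged single top and single antitop events in $e^+e^-$ collisions is linear in the FCNC couplings. It is proportional to ${\rm Im}(V_{tb}^*V_{qb}\,c)$, so it is sensitive to the common phase that drops out of the usual quadratic treatment. We have derived it at leading order for all interfering dimension six vertices, together with the Dalitz distribution of signal and continuum, and have shown that it is consistent with CPT. QCD corrections have not been included.

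At tree level, photon and $Z$ couplings give a quadratic asymmetry below $10^{-3}$ for $\sqrt s\ge200$ GeV. The linear asymmetry is a few per cent at the present direct limits, and reaches 25\% in the selected region. If an FCNC signal is found at a Higgs factory, separating it by charge and by dijet mass will give access to the phase of the coupling.

\end{document}
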